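# "Short-Dot" from One Linear System: A Direct Proof That Short Dot Products Tolerate Stragglers

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear transform that is shared among many processors should give each of them little work, and should not have to wait for the slowest. The Short-Dot theorem of Dutta, Cadambe and Grover achieves both goals. It encodes any $M\times N$ matrix $A$ into $P$ rows, each with at most $N(P-K+M)/P$ non-zero entries, so that any $K$ of them generate the rows of $A$. Earlier proofs build an intermediate object, such as an augmented matrix, a family of polynomials or a chain of nested codes, and derive the encoding from it. We omit that stage and define the encoding as a solution of $P-K+M$ linear equations. Reading the equations by columns gives sparsity, and reading them by rows gives recovery. The proof uses only the invertibility of a Vandermonde matrix, and does not need $P$ to divide $N$. We also give a short proof of the accompanying lower bounds, and show that for almost every $A$ the achieved sparsity is optimal up to an additive $P$ and rounding.

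## 1 Introduction

This note gives a direct proof of the main theorem on Short-Dot codes [1, Theorem 1]. These codes protect a distributed matrix-vector product against "stragglers," the few slow processors that hold up all the others.

The task is to compute $Ax$, where the real matrix $A_{M\times N}$ is known in advance and $x$ arrives later. Processor $p$ stores row $f_p$ of an encoded matrix $F_{P\times N}$ and returns $\langle f_p,x\rangle$. We call $F$ **valid** if the span of any $K$ of its rows contains the rows $a_1,\dots,a_M$ of $A$. A fusion node can then compute $Ax$ from the first $K$ answers. Encoding with a Maximum Distance Separable code [2] gives $K=M$, but in general produces dense rows. Short-Dot accepts a larger $K$ in return for sparse rows.

**Why should a column need $P-K+M$ non-zero entries?**
The fusion node wants $M$ numbers and will be missing $P-K$ answers. We impose one linear equation for each number wanted and one for each answer missing. Every column of $F$ then has $P-K+M$ equations to satisfy, and that many unknowns suffice.

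This note contributes the following.

1. We prove the Short-Dot theorem by this count, with no lemmas and no intermediate encoding (Section 2). That section can be read alone.
2. We recover both lower bounds of [1] by a short counting argument. For almost every $A$, we also replace the binomial error term of the second bound by $P$ (Section 3).

Throughout, $1\le M\le K\le P$, and the *sparsity* of a vector is its number of non-zero entries. We write
$$r=P-K,\qquad d=P-K+M .$$

### 1.1 Comparison with existing proofs:

The original proof [1] appends $K-M$ unknown rows to $A$ and multiplies by a $P\times K$ generator matrix. One lemma recovers the augmented matrix. A second lemma determines the unknown rows by block elimination, so that prescribed entries of the product cancel.

Gradient coding [3, 4, 5] treats the case $M=1$. Its communication-efficient version, due to Ye and Abbe [6], yields the general theorem through recursively defined polynomials. Recently, Mathew and Krishnan [9] obtained the same sparsity from nested cyclic codes.

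The simplest earlier argument that we know is the polynomial scheme of Jahani-Nezhad and Maddah-Ali [7]; see also the extension of Short-Dot in [8]. In our setting it runs as follows. Choose $P+M$ distinct points $\alpha_p,\beta_i$ and a balanced family of column supports $S_j$ of size $d$. Put $F_{pj}=g_j(\alpha_p)$, where
$$g_j(t)=\sum_{i=1}^M A_{ij}\prod_{u\notin S_j}\frac{t-\alpha_u}{\beta_i-\alpha_u}\prod_{l\ne i}\frac{t-\beta_l}{\beta_i-\beta_l}.$$
Then check that $g_j$ has the required zeros, that $g_j(\beta_i)=A_{ij}$ and that $\deg g_j<K$, and decode by interpolation.

| Proof | What is built between $A$ and $F$ |
|---|---|
| Short-Dot [1] | An augmented matrix with $K-M$ extra rows |
| Ye and Abbe [6] | $M$ recursively defined polynomials per support |
| Jahani-Nezhad and Maddah-Ali [7] | $M$ extra evaluation points and a polynomial per column |
| Mathew and Krishnan [9] | $M$ nested cyclic codes, and codewords with nested supports |
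| This note | Nothing: the unknowns are the entries of $F$ |

*What makes the intermediate object unnecessary?* The earlier proofs describe a column of $F$ as the image of a hidden message, which must be designed to produce zeros. We describe the column by the equations it satisfies, so a zero is just an unknown that we leave unused. The interpolation proof is already short, and the saving over it is this one layer: the extra points, the polynomials and the checks on them.

In coding terms, we pass from the generator description of a Reed–Solomon code to the parity-check description. We claim a simpler proof, and no new family of codes. The ingredients have earlier sources:

- Khalesi and Elia [10] treat the columns of a demand matrix as syndromes of sparse vectors, in a model without stragglers. This is the closest precedent for our approach. We handle stragglers by padding each syndrome with $r$ zeros.
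- Representing a message by a coset, so that some coordinates can be frozen, goes back to coding for defective memories [11, 12].
- Tandon et al. [3] use a null-space construction for $M=1$, and cyclic supports appear in both [1] and [3].

## 2 Our proof of the Short-Dot theorem: one linear system

We use one standard fact. For distinct $t_1,\dots,t_n$, the Vandermonde matrix $(t_l^{\,k-1})_{k,l=1}^n$ is invertible, because a dependence among its rows would give a non-zero polynomial of degree less than $n$ with $n$ roots.

**Theorem 1.** *Let $1\le M\le K\le P$. For any row vectors $a_1,\dots,a_M\in\mathbb R^N$, there is a $P\times N$ matrix $F$ such that any $K$ rows of $F$ generate $a_1,\dots,a_M$, and every row of $F$ has sparsity at most $\lceil N(P-K+M)/P\rceil$.*

When $P$ divides $N$ the ceiling has no effect, and we obtain Theorem 1 of [1].

*Proof:* With $r=P-K$ and $d=r+M\le P$, we require the rows $f_1,\dots,f_P$ of $F$ to satisfy
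$$
\sum_{p=1}^{P}p^{\,k-1}f_p=
\begin{cases}
0, & k=1,\dots,r,\\
a_{k-r}, & k=r+1,\dots,d.
\end{cases}
\tag{1}
$$

**Sparsity.** In each column of $F$, (1) is a system of $d$ scalar equations, and the coefficients of any $d$ unknowns form a Vandermonde matrix. So it has a solution supported on any $d$ rows we choose. Use the first $d$ rows for column 1, the next $d$ rows for column 2, and so on cyclically. This deals $Nd$ positions to the $P$ rows in turn, so no row receives more than $\lceil Nd/P\rceil$.

**Recovery.** Keep any $K$ rows. In the first $r$ equations, the coefficients of the $r$ missing rows form a Vandermonde matrix, so the missing rows are linear combinations of the kept rows. By the last $M$ equations, so are $a_1,\dots,a_M$. $\blacksquare$

**Remark 1: A small example**

For $P=N=4$, $K=3$ and $M=2$, the construction gives, for instance,
$$
A=\begin{bmatrix}1&1&1&1\\7&9&1&3\end{bmatrix}
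\quad\longmapsto\quad
F=\begin{bmatrix}1&1&-1&0\\-3&-2&0&-2\\2&0&2&3\\0&1&-1&-1\end{bmatrix}.
$$
The rows of $F$ sum to zero, so any three determine the fourth. Then $a_1=\sum_p p f_p$ and $a_2=\sum_p p^2f_p$.

**Remark 2: Other nodes and other fields**

The nodes $1,\dots,P$ in (1) can be replaced by any $P$ distinct elements. The proof therefore works over every field with at least $P$ elements. The allotted positions and the decoding coefficients do not depend on $A$.

The proof translates into the following procedure.

> **Algorithm 1**
>
> **[A] Offline.** For $j=1,\dots,N$, solve column $j$ of (1) on the rows $(j-1)d+1,\dots,jd$, taken modulo $P$. Set the other entries of the column to zero.
>
> **[B1] Processors.** Processor $p$ receives the coordinates of $x$ in the support of $f_p$, and returns $y_p=\langle f_p,x\rangle$.
>
> **[B2] Fusion node.** Once $K$ answers arrive, solve $\sum_p p^{k-1}y_p=0$, $k=1,\dots,r$, for the missing ones. Output $(Ax)_i=\sum_p p^{\,r+i-1}y_p$ for $i=1,\dots,M$.

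## 3 Limits on the length of the dot products

We now show that Theorem 1 leaves little room for improvement. Let $w_j$ be the sparsity of column $j$ of $F$, so that the average row sparsity is $\bar s=\frac1P\sum_jw_j$.

The next statement contains Theorems 2 and 3 of [1], with the factor $M^2$ in the latter reduced to $M-1$. Part (a) and the rank observation in part (b) are from [1]. One double count replaces the splitting of the columns into two groups and the pigeonhole step used there. The quantity $(M-1)\binom{P}{K-M+1}$ also appears in the converse of [9] for cyclic assignments. Further results on sparsity limits are in [13].

**Theorem 2.** *Let $F$ be valid for $A$.*

*(a) If $A$ has no zero column, then $w_j\ge r+1$ for every $j$. Hence $\bar s\ge \frac NP(P-K+1)$.*

*(b) If every set of at most $M$ columns of $A$ is linearly independent, as holds for $A_{ij}=j^{\,i-1}$, then*
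$$\bar s\ \ge\ \frac NP(P-K+M)-\frac{M-1}{P}\binom{P}{K-M+1}.$$

*Proof:* (a) If $w_j\le r$, then some $K$ rows of $F$ vanish in column $j$. They generate the rows of $A$, so column $j$ of $A$ is zero.

(b) Put $m=K-M+1$. Fix $m$ rows of $F$, and let $J$ be the set of columns in which they all vanish. Together with any $M-1$ other rows, they generate the rows of $A$. So $A$ restricted to $J$ has rank at most $M-1$, which forces $|J|\le M-1$.

Now count the pairs consisting of a column and a set of $m$ zeros in that column. Since $\binom zm\ge z-m+1$ for every integer $z\ge0$,
$$\sum_j(d-w_j)\ \le\ \sum_j\binom{P-w_j}{m}\ \le\ (M-1)\binom Pm .$$
Dividing by $P$ gives the claim. $\blacksquare$

### 3.1 A bound for almost every matrix

The error term in Theorem 2(b) can be exponential in $P$. Counting parameters instead of zero patterns avoids this. The method is familiar from the rigidity of generic matrices [15], and a degrees-of-freedom converse without stragglers appears in [14].

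We use the fact that a field generated over $\mathbb Q$ by $n$ elements contains at most $n$ algebraically independent elements [16, Chapter VIII]. The hypothesis below holds for almost every $A$, since it excludes only the zero sets of countably many non-zero polynomials.

**Theorem 3.** *If the entries of $A$ are algebraically independent over $\mathbb Q$, then every valid $F$ satisfies*
$$\bar s\ \ge\ \frac NP(P-K+M)-\frac{(P+M)^2}{4P}\ \ge\ \frac NP(P-K+M)-P .$$

*Proof:* Let $B$ consist of $\rho$ rows of $F$ that form a basis of its row space. Write $F=CB$ and $A=DB$, and let $E$ be the field generated over $\mathbb Q$ by the entries of $C$ and $D$. Since $\rho$ rows of $C$ are unit vectors, $E$ needs at most $\rho(P+M-\rho)\le (P+M)^2/4$ generators.

We first show that decoding can be done over $E$. For a set $\chi$ of $K$ row indices, let $F^\chi$ and $C^\chi$ be the corresponding submatrices. The rows of $B$ are independent, so $XF^\chi=A$ is equivalent to $XC^\chi=D$. This linear system for $X$ has coefficients in $E$, and it has a real solution because $F$ is valid. It therefore has a solution over $E$.

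Fix a column $j$. By Theorem 2(a), we can choose $\chi$ so that the $r$ omitted rows are all non-zero in column $j$. Every entry in column $j$ of $A$ is then an $E$-linear combination of the remaining $w_j-r$ non-zero entries of that column of $F$.

Adjoin these entries to $E$, for every $j$. The resulting field contains all $MN$ entries of $A$, so
$$MN\ \le\ \frac{(P+M)^2}{4}+\sum_j(w_j-r).$$
This rearranges to the first inequality. The second follows from $M\le P$. $\blacksquare$

An additive loss of order $P$ cannot be avoided in general. When $M=K=P\le N$, the reduced row echelon form of $A$ is valid and has row sparsity at most $N-P+1$.

## 4 Encoding and Decoding Complexity

### 4.1 Encoding:

Each column requires one $d\times d$ Vandermonde solve, which takes $O(d^2)$ arithmetic operations [17]. The total cost is $O(Nd^2)$, and the zeros of $F$ are never computed.

### 4.2 Decoding:

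The fusion node forms $d$ weighted sums of at most $P$ numbers and solves one $r\times r$ Vandermonde system. The total cost is $O(dP)$. The size of this system is the number of stragglers, whereas the decoder of [1] solves a $K\times K$ system.

## 5 Discussion

### 5.1 Processors of unequal capacity:

System (1) can be solved on any supports of size $d$, so unequal loads need no further algebra. Suppose that processor $p$ accepts $s_p\le N$ entries, where $\sum_p s_p=Nd$. List row 1 exactly $s_1$ times, then row 2 exactly $s_2$ times, and so on. Deal this list to the $N$ columns in turn. Each column receives $d$ distinct rows, and (1) gives a valid $F$ whose row $p$ has sparsity at most $s_p$. Arbitrary placements are also handled in [7].

### 5.2 Finite precision:

All statements here, like the theorem of [1], concern exact arithmetic. The nodes $1,\dots,P$ keep the proof short, but they give ill-conditioned systems when $d$ is large. We make no claim about numerical stability.
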